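\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bpsi}{\boldsymbol{\psi}}

\begin{document}

\title{Degrees of Freedom of MIMO Multiway Relaying:\\ A Simple Proof via Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the degrees-of-freedom (DoF) theorem of Wang and Yuan for the multiway relay channel, in which $K$ users with $M$ antennas exchange private messages through a relay with $N$ antennas. The basic signal pattern is a cycle: each user of a group sends one stream, and the directions of these streams sum to zero at the relay. Different cycles are shown to be independent by choosing the beamformers first and the channel afterwards. A few lines then give the theorem in the spatially normalized sense. Fractional numbers of streams were previously left to symbol extension, which we show to be insufficient over a fixed channel. We obtain them by sending integer symbols. The theorem is thereby proved for every $(M,N,K)$ and almost every fixed channel.
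\end{abstract}

\begin{IEEEkeywords}
Multiple-input multiple-output (MIMO), multiway relay channel (mRC), degrees of freedom, signal alignment.
\end{IEEEkeywords}

\section{Introduction}

With physical-layer network coding \cite{Zhang}, a relay forwards combinations of signals, and each user removes the part that it already knows. In a MIMO multiway relay channel (mRC), the gain depends on how tightly the streams of many users can be packed into the signal space of the relay.

Lee, Lim and Chun \cite{Lee} introduced signal alignment for three users, and the three-user DoF was determined in \cite{COS}. Tian and Yener \cite{Tian} gave an outer bound for general $K$ and conditions for meeting it. Wang and Yuan \cite{WY} then treated all antenna setups. Their main theorem \cite[Theorem 2]{WY} amounts to the achievability of the total DoF
\begin{equation}\label{Dt}
D_t=\frac{t}{t-1}\min\Big(N,\frac{tL_tM}{L_t+1}\Big),\quad L_t=(t-1)\binom Kt,
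\end{equation}
for $t=2,\dots,K-1$. For $K=4$, C.~Wang \cite{CWang} found the exact DoF in the spatially normalized sense, where all antenna numbers may be multiplied by a common factor. Liu and Tao \cite{Liu} tightened both bounds in certain ranges by aligning signals in a compressed relay subspace. We know of no other proof of the whole statement of \cite{WY}.

The proof in \cite{WY} builds units of $t(t-1)$ streams, uses a separate relay projection for each pair of streams, mixes units of consecutive sizes, and then improves the resulting curve by disabling antennas. Two steps are incomplete. The independence of the units \cite[Lemma 5]{WY} rests on an unproved full-rank claim for a structured block matrix. Fractional numbers of units and antennas are referred to symbol extension, although the extended channel is not generic.

This paper makes the following contributions.
\begin{itemize}
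\item We replace the units by cycles of $t$ streams, which need one zero-forcing step, and prove their independence without computing a determinant. Sections II-B and IV thus replace the whole linear-algebraic argument of \cite{WY}.
\item We obtain \eqref{Dt} for arbitrary $(M,N)$ from three further elementary lemmas. This part cannot be done by complex-linear beamforming: for a fixed channel with $(M,N,K)=(1,2,4)$, such schemes give at most $3$ DoF, whereas $D_2=24/7$.
\end{itemize}

Several ingredients have earlier sources. The use of all $t$-user groups is from \cite{WY}, and cyclic exchange was used by Chaaban and Sezgin \cite{CS} for $N\le M$. Certifying a generic rank at one special channel is standard; see, e.g., \cite{Dong}. Alignment modulo a common vector is in the spirit of \cite{Liu}, and integer signaling follows real interference alignment \cite{Motahari}. Our rank condition and its symmetrization adapt the criterion and the submodularity lemma of Aka \emph{et al.} \cite{Aka}. The downlink uses the kernel-product approach to Kronecker's theorem \cite{BJ,GM}. All the forms needed here are proved below.

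Section II describes the model, and Section III recalls the outer bound. Sections IV and V treat whole and fractional numbers of cycles, respectively. Section VI concludes the paper.

\emph{Notation}: $\mathcal I_K=\{1,\dots,K\}$, and a $t$-set is a subset of $\mathcal I_K$ of size $t$. The distance from a real number $\theta$ to the nearest integer is $\langle\theta\rangle$. Logarithms have base $2$.

\section{System Model}

\subsection{Channel Model}
Each of $K\ge3$ users has an independent message for every other user. All nodes are full-duplex and have power $P$. In one channel use,
\[
\mathbf y_R=\sum_{k=1}^K\bH_k\bx_k+\bz_R,\qquad \mathbf y_k=\bG_k\bx_R+\bz_k,
\]
where $\bH_k\in\C^{N\times M}$, $\bG_k\in\C^{M\times N}$, and the noise is white Gaussian with unit variance. The matrices are fixed and known to all nodes. We write $\bH=[\bH_1,\dots,\bH_K]$ and $\bH_F=[\bH_k]_{k\in F}$.

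``Almost every'' (a.e.) channel means every channel outside the zero sets of countably many nonzero polynomials. This has probability one when the entries are drawn independently from continuous distributions.

\subsection{Cyclic Signaling Scheme}
A \emph{cycle} on a set $F$ of users is a family of beamformers $\bu_{F,k}\in\C^M$, $k\in F$, with
\[
\sum_{k\in F}\bH_k\bu_{F,k}=\mathbf 0.
\]
The summands are its \emph{directions}. Cycles on a list $\mathcal F$ of sets, with repetitions allowed, are \emph{independent} if their directions span $\sum_{F\in\mathcal F}(|F|-1)$ dimensions. Downlink cycles $\bv_{F,k}$ are defined with $\bG_k^T$ in place of $\bH_k$.

Suppose that both links have independent cycles on $\mathcal F$. Let $k^+$ follow $k$ in the cyclic order of $F$, and let the symbol $s_{F,k^+}$ be intended for user $k$. User $k$ sends $\sum_{F\ni k}s_{F,k}\bu_{F,k}$. Apart from noise, the relay receives
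\[
\sum_{F\in\mathcal F}\ \sum_{k\in F,\,k\ne\max F}(s_{F,k}-s_{F,\max F})\,\bH_k\bu_{F,k},
\]
so zero-forcing gives all differences within each cycle. By downlink independence, the relay can solve
\[
\bv_{F,k}^T\bG_k\bx_R=s_{F,k^+}-s_{F,k}
\]
for all $F$ and all $k\neq\max F$. The equation for $k=\max F$ follows, because both sides sum to zero over $F$. User $k$ adds its own symbol and obtains $s_{F,k^+}$. These linear maps do not depend on $P$, so each of the $\sum_F|F|$ streams carries one DoF.

\subsection{Degrees of Freedom}
The total DoF $d_{\rm sum}$ is the limit of an achievable sum rate divided by $\log P$ as $P\to\infty$, and $d_{\rm user}=d_{\rm sum}/K$. A limit of achievable values is achievable.

\section{A DoF Outer Bound}
The outer bound of \cite{Tian} is
\begin{equation}\label{outer}
d_{\rm sum}\le\min(KM,2N).
\end{equation}
The first term holds because each user has $M$ receive antennas. For the second, give an observer all outputs $\mathbf y_k$ and all messages from $k$ to $k'$ with $k<k'$ (cf.\ \cite{CWang}). It knows everything sent by user 1, so it can decode everything sent to user 1. It can then do the same for user 2, and so on. Hence the messages with $k>k'$ pass through a channel with $N$ input antennas and have at most $N$ DoF. The same holds for the other half.

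\section{MIMO mRC with Whole Cycles}

\subsection{Preliminaries}
We use the following \emph{genericity principle}. Let $\mathbf E(\bH)$ be a matrix of polynomials in $\bH$ that has full row rank at some $\bH^*$. By Cramer's rule, any null vector of $\mathbf E(\bH^*)$ extends to a null vector of $\mathbf E(\bH)$ that is rational in $\bH$ and defined at $\bH^*$. Consider a matrix built polynomially from $\bH$ and such null vectors. Its minors are rational functions, so its rank at a.e.\ $\bH$ is at least its rank at $\bH^*$.

\begin{lemma}\label{plant}
Let $\delta=tM-N\ge0$. Let $\mathcal F$ be a list of sets of size at least $t$, in which each user occurs at most $M$ times and each $t$-set is listed at most $\delta$ times. For a.e.\ $\bH$ there are cycles on $\mathcal F$ such that the beamformers of each user are linearly independent and the directions span $\min\big(N,\sum_F(|F|-1)\big)$ dimensions.
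\end{lemma}
\begin{proof}
For each user $k$, take the $\bu_{F,k}$ to be distinct standard basis vectors of $\C^M$. Stack the beamformers of $F$ into $\bu_F\in\C^{KM}$, with zeros outside $F$. The $\bu_F$ have disjoint supports; let $\mathcal U$ be their span. Define $\bH^*$ as the quotient map onto $\C^{KM}/\mathcal U$ followed by a generic linear map to $\C^N$. Each $\bu_F$ is then a cycle.

The chosen basis vectors span $\sum_F(|F|-1)$ dimensions in the quotient, so both conclusions hold at $\bH^*$. A vector of $\mathcal U$ supported on the $tM$ coordinates of a $t$-set involves only the copies of that set. These coordinates therefore span at least $tM-\delta=N$ dimensions in the quotient. Thus every $\bH_F^*$ with $|F|\ge t$ has full row rank, and the genericity principle applies.
\end{proof}

\subsection{Main Result}
\begin{prop}\label{linear}
For a.e.\ channel, the scheme of Section II-B achieves
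\begin{enumerate}
\item $d_{\rm sum}=KM$ if $N\ge\frac{K(K-2)}{K-1}M$;
\item $d_{\rm sum}=D_t$ if $(M,N)=\big(\frac{(L_t+1)\delta}{t},L_t\delta\big)$ for a positive integer $\delta$, where $2\le t\le K-1$.
\end{enumerate}
\end{prop}

\emph{Remark} 1: Multiply any setup $(M,N)$ by $\sigma=tL_t(L_t+1)$. Disabling antennas gives case 2) with $\delta=\min\big(\frac{\sigma N}{L_t},\frac{t\sigma M}{L_t+1}\big)$, and hence a total DoF of $\sigma D_t$. So Proposition~\ref{linear} already proves \eqref{Dt} in the spatially normalized sense.

\subsection{Proof of Proposition \ref{linear}}
In each case we give a list with $\sum_F(|F|-1)=N$ and apply Lemma~\ref{plant} to both links.

For 1), put $t=K-1$ and disable relay antennas until $N\le tM$. Then $0\le\delta=tM-N\le M/t$. List every $t$-set $\delta$ times and $\mathcal I_K$ itself $M-t\delta$ times. Each user occurs $M$ times, which gives $KM$ streams, and
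\[
\sum_F(|F|-1)=K(t-1)\delta+t(M-t\delta)=N.
\]

For 2), the case $t=K-1$ is covered by 1). Otherwise $K(t-1)\ge t^2$. List every $t$-set $\delta=tM-N$ times. Each user occurs $\frac{tL_t\delta}{K(t-1)}\le\frac{L_t\delta}{t}<M$ times, and there are $\frac{tN}{t-1}=D_t$ streams. \hfill$\square$

\section{MIMO mRC with Arbitrary Antenna Numbers}

\subsection{Preliminaries}
Fix $2\le t\le K-1$ and write $L=L_t$. Relay antennas beyond $tM$ do not affect $D_t$, so assume $\delta=tM-N\ge0$. A \emph{layer} $\bu$ consists of beamformers $\bu_{F,k}$ and a vector $\be\in\C^N$ such that
\begin{equation}\label{layer}
\sum_{k\in F}\bH_k\bu_{F,k}-\be=\mathbf 0\quad\text{for every $t$-set }F.
\end{equation}
Let $\mathcal S_1$ be the space of all layers, and let $\mathcal S_0$ be the subspace where $\be=\mathbf 0$. A layer taken from $\mathcal S_i$ has \emph{type} $i$. Type 0 is one cycle on every $t$-set and occupies $L$ directions. Type 1 also occupies the direction $\be$, but is available even when $\delta=0$. Put
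\[
w_0=\min(\delta,N/L),\qquad w_1=\frac{N-Lw_0}{L+1},
\]
so that
\begin{equation}\label{weights}
Lw_0+(L+1)w_1=N,\qquad t\tbinom Kt(w_0+w_1)=D_t.
\end{equation}
We would like $w_i$ layers of type $i$. Since $w_i$ need not be an integer, we will use $\lfloor mw_i\rfloor$ layers whose streams carry about $1/m$ DoF each.

Let $A_1$ be the $\mathbb Q$-vector space generated by symbols $[F,k]$ and $[e]$, subject to $\sum_{k\in F}[F,k]=[e]$ for every $t$-set $F$. Let $A_0$ be its quotient by $[e]$. The $[F,k]$ with $k\ne\max F$, together with $[e]$ when $i=1$, form a basis of $A_i$. Thus $\dim A_i=L+i$, and coordinates always refer to this basis. Permutations of the users act on $A_i$.

For $a\in A_i$ and $\bu\in\mathcal S_i$, define $a(\bu)\in\C^N$ by substituting $\bH_k\bu_{F,k}$ for $[F,k]$ and $\be$ for $[e]$. For a pair $B=(B_0,B_1)$ of subspaces $B_i\subseteq A_i$, let
\[
\mathcal R(B)=\operatorname{span}_{\C}\{a(\bu): a\in B_i,\ \bu\in\mathcal S_i,\ i=0,1\}.
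\]

\subsection{Main Result}
Following \cite{WY}, let $\alpha_t=\binom{K-1}{t-1}(t-1)$, $\beta_t=\binom Kt(t-1)^2$, and
\[
\theta_t=\frac{t-1}{t\beta_t}+\frac1t,\qquad
\tau_t=\frac{\alpha_{t+1}(t-1+\beta_t)}{t\alpha_t\beta_{t+1}}.
\]

\begin{theorem}[{\cite[Theorem 2]{WY}}]\label{main}
Let $K\ge3$ and $M,N\ge1$. For a.e.\ channel, the per-user DoF capacity equals $M$ if $\frac MN\le\frac{K-1}{K(K-2)}$, and equals $\frac{2N}K$ if $\frac MN\ge\frac12+\frac1{K(K-1)}$. Between these ranges, for $t=2,\dots,K-2$, one can achieve
\[
d_{\rm user}=\begin{cases}
\dfrac{N\alpha_{t+1}}{\beta_{t+1}}, & \theta_{t+1}<\frac MN\le\tau_t,\\[2ex]
\dfrac{Mt\alpha_t}{t-1+\beta_t}, & \tau_t<\frac MN\le\theta_t.
\end{cases}
\]
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
Since $\alpha_t=tL_t/K$ and $\beta_t=(t-1)L_t$,
\[
\frac{D_t}K=\min\Big(\frac{N\alpha_t}{\beta_t},\frac{Mt\alpha_t}{t-1+\beta_t}\Big),
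\]
and the first term attains the minimum exactly when $M/N\ge\theta_t$. The two displayed values in the theorem are therefore $D_{t+1}/K$ and $D_t/K$. In the two capacity ranges we have $D_{K-1}=KM$ and $D_2=2N$, which meet \eqref{outer}. So it suffices to achieve each $D_t$.

If $t=K-1$ and $w_1>0$, then $N>\frac{K(K-2)}{K-1}M$ and Proposition~\ref{linear} applies. We may thus assume that $w_1=0$ or $K\ge t+2$.

\subsubsection{Rank condition}
We first show that no part of the relay space is overloaded.

\begin{lemma}\label{rank}
For a.e.\ $\bH$ and all pairs $B$,
\[
\dim\mathcal R(B)\ge w_0\dim B_0+w_1\dim B_1.
\]
\end{lemma}
\begin{proof}
Let $\rho(B)$ be the maximum of $\dim\mathcal R(B)$ over the channels for which every $\bH_F$, $|F|=t$, has rank $N$. By the genericity principle, a.e.\ $\bH$ attains this maximum for all the countably many $B$. Put
\[
g(B)=w_0\dim B_0+w_1\dim B_1-\rho(B).
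\]
This function takes finitely many values and is invariant under permutations of the users. Since $\mathcal R(B+B')=\mathcal R(B)+\mathcal R(B')$ and $\mathcal R(B\cap B')\subseteq\mathcal R(B)\cap\mathcal R(B')$,
\[
g(B+B')+g(B\cap B')\ge g(B)+g(B').
\]
Hence a sum of maximizers of $g$ is a maximizer. Summing all permuted copies of one maximizer, we need only prove $g(B)\le0$ for a nonzero invariant $B$. If $w_1=0$, we may also take $B_1=0$.

Let $\mathcal C(\bH)$ be the span of the directions of all cycles on $t$-sets. We claim that, at \emph{every} $\bH$,
\begin{equation}\label{contain}
B_i\not\subseteq\mathbb Q[e]\quad\Longrightarrow\quad\mathcal R(B)\supseteq\mathcal C(\bH).
\end{equation}
Indeed, some $a\in B_i$, written in the generators, has unequal coefficients on two symbols $[F,k]$ and $[F,k']$. Let $\pi$ exchange $k$ and $k'$. Evaluate $a-\pi a$ on a layer that is a cycle on $F$ and zero elsewhere. The result is a nonzero multiple of $\bH_k\bu_{F,k}-\bH_{k'}\bu_{F,k'}$. By invariance, $\mathcal R(B)$ contains these differences for all $F,k,k'$. Averaging over $k'\in F$ gives $\bH_k\bu_{F,k}$, which proves \eqref{contain}.

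\emph{Case $B_1=0$.} By \eqref{contain}, it suffices to show that $\dim\mathcal C(\bH)\ge\min(N,L\delta)=Lw_0$ for a.e.\ $\bH$. If $\binom{K-1}{t-1}\delta\le M$, list every $t$-set $\delta$ times in Lemma~\ref{plant}. Otherwise, for any user $k$, list $M$ of the $t$-sets containing $k$, each at most $\delta$ times. The beamformers of user $k$ then span $\C^M$, so $\mathcal C(\bH)\supseteq\operatorname{span}(\bH_k)$. As $k$ is arbitrary, $\mathcal C(\bH)=\C^N$.

\emph{Case $B_1\ne0$.} Here $K\ge t+2$, and by \eqref{weights} it suffices to show $\rho(0,B_1)=N$. This is clear if $[e]\in B_1$. Otherwise, by \eqref{contain} and the genericity principle, we need one $\bH^*$ with $\mathcal C(\bH^*)=\C^N$ at which the system \eqref{layer}, in the unknowns $\bu_{F,k}$ and $\be$, has full row rank.

Start with $(M,N)=(1,t)$. Choose $\bh_k\in\C^t$ generic, except that its first entry is zero for $k\in F'=\{1,\dots,t\}$ and its second entry is zero for $k\in F''=\{3,\dots,t+2\}$. Since $|F'\cap F''|=t-2$, any other $t$-set contains distinct users $k\notin F'$ and $k'\notin F''$. Its determinant has a monomial containing the first entry of $\bh_k$ and the second entry of $\bh_{k'}$, so it is nonzero. In particular, any $t-1$ vectors from $F'$, or from $F''$, are independent. The cycles on $F'$ and $F''$ therefore span two different coordinate hyperplanes, and $\mathcal C=\C^t$.

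A linear relation among the rows of \eqref{layer} is a family $(\boldsymbol\lambda_F)$ with $\boldsymbol\lambda_F^T\bH_F=\mathbf 0$ and $\sum_F\boldsymbol\lambda_F=\mathbf 0$. Only $\boldsymbol\lambda_{F'}$ and $\boldsymbol\lambda_{F''}$ can be nonzero. They lie on different coordinate axes, so they vanish too.

For general $(M,N)$, let $\bH_k^*$ be the first $N$ rows of $\bh_k\otimes\mathbf I_M$. Taking $M$ parallel copies and deleting rows preserve both properties.
\end{proof}

\subsubsection{Minimum distance}
Fix a channel satisfying Lemma~\ref{rank}.

\begin{lemma}\label{distance}
For each positive integer $Q$ there is $c>0$ with the following property. For every $m$ there are layers $\bu_l$ of norm at most one, $\lfloor mw_i\rfloor$ of them of type $i$, such that
\[
\Big\|\sum_l a_l(\bu_l)\Big\|\ge\varepsilon:=c\,(2Q+1)^{-m/2}
\]
for every nonzero tuple $(a_l)$ with integer coordinates in $[-Q,Q]$. Here $a_l\in A_i$ when $\bu_l$ has type $i$.
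\end{lemma}
\begin{proof}
Draw the layers independently and uniformly from the unit balls of the $\mathcal S_i$. Given a tuple, let $B_i$ be the span of its entries of type $i$, and let $r=\dim\mathcal R(B)$. Lemma~\ref{rank} gives $r\ge1$. The pairs $B$ that occur belong to a finite set that does not depend on $m$.

A subspace of dimension $b$ contains at most $(2Q+1)^b$ of the allowed points, since some $b$ coordinates determine the rest. By Lemma~\ref{rank}, at most $(2Q+1)^{mr}$ tuples give the same $B$.

For one such tuple, select entries that form bases of $B_0$ and $B_1$. The sum of their terms is the image of a uniform random point under a linear map onto $\mathcal R(B)$, so it has a bounded density there. The bound is independent of $m$, because only finitely many bases are possible. Conditioning on the other layers, the inequality fails with probability at most $C\varepsilon^{2r}$, with $C$ independent of $m$ and $c$. The total failure probability is at most $C\sum_Bc^{2r}$, which is less than one for small $c$.
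\end{proof}

\subsubsection{Transceiver design}
Fix a large integer $q$, put $Q=Lq\lceil\log q\rceil$, and let $m\to\infty$. Apply Lemma~\ref{distance} to the $\bH_k$ and to the $\bG_k^T$, with a common $\varepsilon$. Call the resulting layers $\bu_l$ and $\bv_l$. We run the exchange of Section II-B with independent uniform symbols $s_{l,F,k}\in\{0,\dots,q-1\}$. By \eqref{weights}, there are $mD_t-O(1)$ of them.

In the uplink, user $k$ sends $\frac m\varepsilon\sum_{l,F\ni k}s_{l,F,k}\bu_{l,F,k}$. The relay receives $\frac m\varepsilon\sum_la_l(\bu_l)+\bz_R$, where $a_l=\sum_{F,k}s_{l,F,k}[F,k]$. The coordinates of $a_l$ are the differences $s_{l,F,k}-s_{l,F,\max F}$ and, for type 1, the sum $\sum_Fs_{l,F,\max F}$. Each ranges over an interval of length at most $Lq\le Q$. Distinct tuples $(a_l)$ thus give points at least $m$ apart, and the relay decodes all the differences with probability $1-o(1)$.

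In the downlink, let the vectors $\bpsi_j$ be the basis symbols evaluated on the layers $\bv_l$. Give $[F,k]$ in layer $l$ the target $(s_{l,F,k^+}-s_{l,F,k})/q$, and give $[e]$ the target $0$. Lemma~\ref{kron} in Appendix A provides a random $\bx$ with $\mathbb E\|\bx\|^2=O(\varepsilon^{-2})$ for which each $\operatorname{Re}(\bpsi_j^T\bx)$ equals its target modulo $1$, up to a mean-square error of $2/Q^2$. Hence
\begin{equation}\label{down}
\operatorname{Re}(\bv_{l,F,k}^T\bG_k\bx)\equiv\frac{s_{l,F,k^+}-s_{l,F,k}}q\pmod 1
\end{equation}
for every $k\in F$, up to a mean-square error of $2t^2/Q^2$. For $k=\max F$ this follows from \eqref{layer}, by adding at most $t$ errors.

The relay sends $m\bx$, unless $\|\bx\|>m/\varepsilon$. In that event, of probability $o(1)$, it stays silent. User $k$ observes the left side of \eqref{down} with noise of variance $O(m^{-2})$. It rounds to a multiple of $1/q$ and adds its own symbol modulo $q$. This gives $s_{l,F,k^+}$ unless the error or the noise reaches $1/(4q)$. By Chebyshev's inequality and $t\le L$, for large $m$ each symbol is wrong with probability at most
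\[
32(tq/Q)^2+o(1)\le\eta:=33/(\log q)^2.
\]

By Fano's inequality, each symbol has mutual information at least $(1-\eta)\log q-1$ with its estimate. Independent random outer codes over repeated uses achieve these rates simultaneously, and the relay's random choices can be fixed along with the codebooks. Every node has peak power $O(m^4(2Q+1)^m)$. Taking the largest $m$ that $P$ allows, we achieve a total DoF of
\[
D_t\,\frac{(1-\eta)\log q-1}{\log(2Q+1)}.
\]
This tends to $D_t$ as $q\to\infty$, which proves Theorem~\ref{main}. \hfill$\square$

\emph{Remark} 2: Both schemes act on one channel use at a time. They therefore also apply when the channel is drawn anew at each use. One discards an arbitrarily small fraction of the uses, so that the channel-dependent constants are uniform on the rest.

\section{Conclusion}
We have proved the DoF theorem of \cite{WY} for all $(M,N,K)$ and almost every fixed channel. Its linear-algebraic content reduces to cyclic exchange and one explicit construction, Lemma~\ref{plant}. Symmetry, a union bound and Parseval's identity then remove the divisibility conditions. The DoF capacity at intermediate antenna ratios is not determined by this argument.

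\appendices
\section{An Auxiliary Lemma}

\begin{lemma}\label{kron}
Let $Q\ge2$ and $\bpsi_1,\dots,\bpsi_n\in\C^N$. Suppose that $\|\sum_ja_j\bpsi_j\|\ge\varepsilon$ for every nonzero integer vector $a$ with entries in $[-Q,Q]$. For any real $\xi_1,\dots,\xi_n$ there is a random $\bx\in\C^N$ such that, for all $j$,
\[
\mathbb E\|\bx\|^2\le\frac{C_N}{\varepsilon^2},\qquad
\mathbb E\big\langle\operatorname{Re}(\bpsi_j^T\bx)-\xi_j\big\rangle^2\le\frac2{Q^2},
\]
where $C_N$ depends only on $N$.
\end{lemma}
\begin{proof}
Write $\vartheta_j=\operatorname{Re}(\bpsi_j^T\bx)-\xi_j$. Let $\phi\in L^2(\mathbb R^{2N})$ have its Fourier transform supported in the open ball of radius $\varepsilon/2$ about the origin. By hypothesis, the functions $\phi(\bx)\exp(2\pi i\sum_ja_j\vartheta_j)$, $a\in\{0,\dots,Q\}^n$, have disjoint spectra. So for trigonometric polynomials $f_j$ with frequencies in $\{0,\dots,Q\}$,
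\begin{equation}\label{parseval}
\int\Big|\phi(\bx)\prod_jf_j(\vartheta_j)\Big|^2d\bx=\|\phi\|_2^2\prod_j\|f_j\|_2^2.
\end{equation}
Choose $\phi$ of unit norm by dilating a fixed Schwartz function, so that $\int\|\bx\|^2|\phi|^2=C_N/\varepsilon^2$. Take every $f_j$ equal to
\[
f(\vartheta)=\sqrt{2/Q}\,\sum_{a=1}^{Q-1}\sin(\pi a/Q)\,e^{2\pi ia\vartheta},
\]
which has unit norm. The integrand in \eqref{parseval} is then a probability density; draw $\bx$ from it.

Multiplying $\phi$ by a real coordinate of $\bx$ does not enlarge its spectrum, so \eqref{parseval} gives the first bound. Next, $(e^{2\pi i\vartheta}-1)f$ has frequencies $1,\dots,Q$, with coefficients of size at most $\sqrt{2/Q}\,\pi/Q$. Using it as $f_j$ in \eqref{parseval} gives $\mathbb E|e^{2\pi i\vartheta_j}-1|^2\le2\pi^2/Q^2$. The second bound follows from $|e^{2\pi i\vartheta}-1|\ge4\langle\vartheta\rangle$.
\end{proof}

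\section{A Limitation of Symbol Extension}
This appendix is not used in the proof. Take $(M,N,K)=(1,2,4)$ with fixed generic channel vectors $\bh_k$. Consider a complex-linear scheme over $T$ channel uses in which, without noise, every user recovers its desired symbols. The signals of user $k$ form a subspace $V_k\subseteq\C^T$, whose dimension is its number of streams.

Suppose that a nonzero $\bz$ lies in all four subspaces. As a signal of user 1, it carries a nonzero symbol for some user, say user 4. Choose $c_2,c_3$ with $\bh_1+c_2\bh_2+c_3\bh_3=\mathbf 0$. If the users send $\bz$, $c_2\bz$, $c_3\bz$ and $\mathbf 0$, the relay receives nothing. User 4 cannot distinguish this from the case in which all symbols are zero, a contradiction.

Hence $\bigcap_kV_k=\{\mathbf 0\}$, and so $\sum_k(T-\dim V_k)\ge T$. The scheme has at most $3$ DoF, whereas Theorem~\ref{main} gives $24/7$. The extension with identical blocks permitted in \cite[Appendix B]{WY} therefore cannot establish the theorem.

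\end{document}
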